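# Central charges $C_J$ and $C_T$ in QED$_3$, the QED$_3$-GNY model and scalar QED$_3$ at arbitrary Chern–Simons level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the first $1/N$ corrections to $C_T$, $C_J$ and $C_J^{\rm top}$ in three-dimensional $U(1)_k$ gauge theories with $N$ fermions or scalars, as exact functions of $k/N$. The theories include QED$_3$, the QED$_3$-Gross–Neveu–Yukawa (GNY) models, and critical and tricritical scalar QED$_3$. In a helicity basis, the level dependence of $C_T$ reduces to one new convergent integral, equal to $16/(45\pi^2)$. The result extends to any gauge group with a large number of flavors. Supersymmetric localization reproduces the new coefficient independently.

## 1 Introduction

The two-point functions of a conserved current and of the stress tensor in a conformal field theory are fixed up to the coefficients $C_J$ and $C_T$ [2]. These central charges control transport at high frequency and are among the main quantities constrained by the conformal bootstrap.

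For gauge theories with $N\gg1$ flavors, their first corrections are known when the Chern–Simons level $k$ vanishes. Fermionic QED was treated in [3], using the method of [4] and following earlier work in $d=3$ [5]. Guo and Li [1] treated the QED-GNY model and scalar QED. The correlators $\langle TJJ\rangle$ and $\langle TTT\rangle$ have since been computed to the same order, again at $k=0$ [6].

Less is known at $k\ne0$, although these theories describe quantum Hall transitions and appear throughout the duality web. Chen, Fisher and Wu studied the conductivities of fermionic QED$_3$ in the $1/N$ expansion [7]. Recently $C_T$ was computed for an Abelian fermion theory at large $k$ and fixed flavor number [8]. To our knowledge, $C_T$ has not been computed in the intermediate regime $k\sim N$. The extension to nonzero level was proposed as an open problem in [1].

We solve this problem at the first subleading order in $1/N$. The obstacle is the set of Aslamazov–Larkin diagrams with two photon lines, which diverge and require a renormalization of the stress tensor. We show that all the divergent contributions depend on $k$ through one common factor. The remainder comes from two photons of equal helicity and can be integrated in closed form.

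### 1.1 Summary of results

We consider the Euclidean actions
$$
S=\int d^3x\Big(\frac{ik}{4\pi}\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho+\mathcal L\Big),\qquad 
\mathcal L=\bar\psi_j(\gamma^\mu D_\mu+\sigma)\psi^j\quad\text{or}\quad |D_\mu\phi^j|^2+\sigma|\phi^j|^2 ,\tag{1.1}
$$
with $N$ two-component Dirac fermions or $N$ complex scalars of unit charge. With the auxiliary field $\sigma$, these are the QED$_3$-GNY$_+$ model and critical scalar QED$_3$. Without it, they are QED$_3$ and tricritical scalar QED$_3$. In the GNY$_-$ model, $\sigma$ couples to two halves of the fermions with opposite signs.

The fermion determinant is defined to be parity even, so $k+N/2$ is an integer in the fermionic theories. We take $N\to\infty$ at fixed
$$
\lambda=\frac{8k}{\pi N},
$$
and assume, as in [1,3], that the theories are tuned to a conformal fixed point.

We write $c_T=C_T/C_T^{\rm free}$ and $c_J=C_J/C_J^{\rm free}$. Here $C_T^{\rm free}=3/(16\pi^2)$ and $C_J^{\rm free}=1/(8\pi^2)$ are the values for one complex scalar or one Dirac fermion. Flavor generators are traceless with ${\rm tr}\,t^2=1$, and $J^\mu_{\rm top}=\frac{i}{2\pi}\epsilon^{\mu\nu\rho}\partial_\nu A_\rho$. The main result is
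$$
\boxed{\,c_T=N+t_\sigma+\frac{t_A}{1+\lambda^2}-\frac{32}{45\pi^2}\,\frac{\lambda^2}{(1+\lambda^2)^2}+O(1/N)\,}\tag{1.2}
$$
For the flavor and topological currents we find
$$
c_J=1+\frac1N\Big(j_\sigma+\frac{j_A}{1+\lambda^2}\Big)+O(1/N^2),\tag{1.3}
$$
$$
c_J^{\rm top}=\frac{64}{\pi^2N(1+\lambda^2)}\bigg[1-\frac1N\bigg(j_\sigma\frac{1-\lambda^2}{1+\lambda^2}+\frac{256}{9\pi^2(1+\lambda^2)}+U\frac{1-3\lambda^2}{(1+\lambda^2)^2}\bigg)+O(1/N^2)\bigg].\tag{1.4}
$$
The photon coefficients $t_A$ and $j_A$ depend only on the type of matter:
$$
\begin{aligned}
\text{fermions:}\quad &t_\psi=\frac{2096}{45\pi^2}-4, & j_\psi&=\frac{368}{9\pi^2}-4,\\
\text{scalars:}\quad &t_\phi=\frac{2576}{45\pi^2}-4, & j_\phi&=\frac{656}{9\pi^2}-4 .
\end{aligned}\tag{1.5}
$$
The remaining coefficients are:

| Theory | $t_\sigma$ | $j_\sigma$ | $U$ |
|---|---|---|---|
| QED$_3$ | $0$ | $0$ | $\frac{112}{9\pi^2}-4$ |
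| QED$_3$-GNY$_-$ | $\frac{4}{9\pi^2}$ | $-\frac{32}{9\pi^2}$ | $\frac{112}{9\pi^2}-4$ |
| QED$_3$-GNY$_+$ | $\frac{4}{9\pi^2}$ | $-\frac{32}{9\pi^2}$ | $\frac{304}{9\pi^2}-4$ |
| Tricritical scalar QED$_3$ | $0$ | $0$ | $\frac{400}{9\pi^2}-4$ |
| Critical scalar QED$_3$ | $-\frac{20}{9\pi^2}$ | $-\frac{32}{9\pi^2}$ | $\frac{592}{9\pi^2}-4$ |

The constants $t_\sigma,j_\sigma,t_A,j_A$ are published zero-level data, and we use them as input. The first two are the Gross–Neveu and $O(2N)$ corrections [4]. The values $t_\psi,j_\psi$ are from [3]. The values $t_\phi,j_\phi$ follow by subtracting $t_\sigma,j_\sigma$ from the critical scalar QED$_3$ corrections $\frac{2476}{45\pi^2}-4$ and $\frac{208}{3\pi^2}-4$ of [1].

The new results are (1.2), its extension (3.1) to general gauge groups and matter, and (1.4) at $\lambda\neq0$ for the scalar and Yukawa theories. Equation (1.3) is a simple rescaling of known diagrams.

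At $\lambda=0$ the formulas reduce to the $d=3$ results of [1,3], with one exception. For GNY$_+$, the correction to $c_J^{\rm top}$ is $4-\frac{176}{3\pi^2}$. This agrees with the value listed in [6], and differs from the value $4-\frac{368}{3\pi^2}$ in the June 2026 version of [1].

Section 2 derives (1.2)–(1.4), and Section 3 treats general gauge groups. Section 4 contains independent checks and a comparison with dualities. Two calculations are placed in the appendices.

## 2 The $U(1)_k$ theories

### 2.1 Large $N$ expansion

Let $\varepsilon_s(\mathbf q)$, $s=\pm1$, be unit transverse polarizations with $i\hat{\mathbf q}\times\varepsilon_s=s\,\varepsilon_s$. We write $q=|\mathbf q|$ and $\int_q=\int d^3q/(2\pi)^3$. Each flavor contributes $q/16$ to the photon kernel, and the Chern–Simons term contributes $iskq/2\pi$. The Landau-gauge propagator is therefore diagonal in helicity:
$$
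D_s(q)=\frac{16\,z_s}{Nq},\qquad z_+=z=\frac1{1+i\lambda},\qquad z_-=\bar z .\tag{2.1}
$$
We will repeatedly use the identity
$$
{\rm Re}\,z=z\bar z=\frac1{1+\lambda^2}\equiv a .\tag{2.2}
$$
In particular, the parity-even part of $D$ is $a$ times the zero-level propagator.

The $\sigma$ propagator is $8/(Nq)$ for fermions and $-8q/N$ for scalars. As in [1,3,4], all these effective propagators are regulated by a factor $q^{-2\Delta}$, with $\Delta\to0$ at the end.

The matter loops preserve parity and charge conjugation. The $A\sigma$ and $TA\sigma$ loops therefore vanish, so the photon and $\sigma$ contribute additively to $c_T$ and $c_J$. The $\sigma$ contributions $t_\sigma,j_\sigma$ do not depend on $k$. The couplings $\sigma^3$ (for GNY) and $|\phi|^6$ are marginal at $N=\infty$. At our order they occur only in scaleless tadpoles, so their fixed-point values are not needed.

In the calculation of $C_T$ we allow $N_\phi$ scalars and $N_\psi$ fermions together, and define
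$$
N=N_\phi+N_\psi,\qquad r=(N_\psi-N_\phi)/N .
$$
The theories (1.1) have $r=\pm1$. The case $r=0$ will provide a check.

### 2.2 The induced graviton–photon vertex

We probe the stress tensor by a transverse traceless metric perturbation $h_{ij}$ of momentum $\mathbf p$. For $W=-\log Z$,
$$
W^{(2)}=-\frac{c_T}{1024}\int_p p^3\,|h_{ij}(\mathbf p)|^2+\text{parity-odd contact term}.\tag{2.3}
$$
The contact term has opposite signs for the two helicities of $h$, so $c_T$ is obtained by averaging over them. Improvement terms in $T_{ij}$ do not couple to this $h$.

Expand the matter-induced photon kernel in $h$ as $K_0+K_1+K_2+\dots$. The Chern–Simons term is independent of the metric, so $K_1$ and $K_2$ are the same as at $k=0$.

Take incoming momenta with $\mathbf p+\mathbf q_1+\mathbf q_2=0$ and helicities $s_0,s_1,s_2$. Set $E=p+q_1+q_2$ and $h\varepsilon_1\varepsilon_2=h_{ij}\varepsilon_1^i\varepsilon_2^j$. Then
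$$
K_1=N\,(V_M+r\,V_W),\tag{2.4}
$$
$$
V_M=\frac{s_1s_2-1}{16}\,\frac{q_1q_2(E+p)}{E^2}\;h\varepsilon_1\varepsilon_2,\qquad
V_W=\delta_{s_0s_1}\delta_{s_0s_2}\,\frac{p^3q_1q_2}{2E^4}\;h\varepsilon_1\varepsilon_2 .\tag{2.5}
$$
This decomposition of the free-field $\langle TJJ\rangle$ is known [9], as is its helicity structure [10]. We rederive it because contact terms matter inside a loop.

Solutions of the Ward identities can be generated by fields in AdS$_4$, with radial coordinate $y$. The boundary sources extend as $h_{ij}(1+py)e^{-py}$ and $\varepsilon\,e^{-qy}$. A photon mode has electric field $\mathbf e=-q\varepsilon e^{-qy}$ and magnetic field $\mathbf b=-s\,\mathbf e$.

The Maxwell action $\frac1{16}\int\frac14F^2$ reproduces the one-flavor kernel $q/16$. Its metric variation is
$$
\frac1{16}\int_0^\infty dy\,(1+py)e^{-py}\,h_{ij}\,(b_1^ib_2^j-e_1^ie_2^j)=V_M .
$$

The Weyl-tensor coupling $W^{abcd}F_{ab}F_{cd}$ gives a solution of the homogeneous Ward identities. The linearized Weyl tensor is proportional to $p^3ye^{-py}h_{ij}$, and is self-dual or anti-self-dual according to $s_0$. The contraction is thus nonzero only if all three helicities agree. With the measure factor $y^2$, the radial integral is $\int dy\,y^3e^{-Ey}=6/E^4$, which gives a multiple of $V_W$.

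For one free flavor, $K_1-V_M$ also solves the homogeneous identities. The correlator $\langle TJJ\rangle$ has two parity-even structures, with one combination fixed by $C_J$ [2]. At separated points, $K_1-V_M$ is therefore a multiple of $V_W$.

No term supported at coincident points can be added:

- A local invariant term contains a curvature and two field strengths, hence at least four derivatives. Scale invariance allows only one.
- A semilocal term would come from a redefinition $A_i\to A_i+c\,h_{ij}A_j$, which breaks gauge invariance, or from $A^2\langle|\phi|^2\,T\rangle$, which vanishes for our $h$.

Appendix A shows that the multiple of $V_W$ is $+1$ for a fermion and $-1$ for a scalar. This establishes (2.4).

### 2.3 Calculation of $C_T$

The photon contribution of order $N^0$ is
$$
W^{(2)}_A=\frac12{\rm Tr}(DK_2)-\frac14{\rm Tr}(DK_1DK_1).\tag{2.6}
$$
As in [3], gauge-fixing and ghost terms drop out of gauge-invariant correlators. In the $\Delta$ regularization we must also include a renormalization factor $Z_T$ for the stress tensor. There are four contributions.

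**(i) One photon line.** The first term of (2.6) is linear in $D$. The parity-odd part of $D$ contributes only to the contact term in (2.3). The even part gives $a$ times the zero-level diagrams, weighted by $N_\phi/N$ for scalar loops and $N_\psi/N$ for fermion loops.

**(ii) Two photons of opposite helicity.** Only $V_M$ contributes to these terms in the second trace. The propagators supply $z\bar z=a$. The result is $aX$, where the regulated integral $X$ is independent of $\lambda$ and $r$.

**(iii) The factor $Z_T$.** This factor is fixed by the Ward identity for $\langle T_{ij}(0)\,\mathcal O(\mathbf p)\,\mathcal O(-\mathbf p)\rangle$, with $\mathcal O$ a flavor-adjoint bilinear scalar [1,3,4]. The scalar and fermion parts of $T$ have separate factors, each fixed by the corresponding bilinear.

In diagrams with one photon line, the odd part of $D$ drops out, because no symmetric pseudotensor can be made from $\mathbf p$. The same holds for $\langle\mathcal O\mathcal O\rangle$. These diagrams scale as $a$.

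In diagrams with two photon lines, $T$ enters through $K_1$ at zero momentum. There $V_W=0$, so the helicities are opposite, and the diagrams scale as $z\bar z=a$ independently of $r$. Hence the photon part of each $Z_T-1$ is $a$ times its value in the pure scalar or pure fermion theory at $k=0$. This applies to both the pole and the finite part.

**(iv) Two photons of equal helicity.** Only $V_W$ contributes. For $h$ of helicity $s_0$, the second trace gives
$$
W^{(2)}_{\rm eq}=-16\,r^2z_{s_0}^2\int_p\int_{q_1}\frac{p^6q_1q_2}{E^8}\,|h\varepsilon_1\varepsilon_2|^2 .\tag{2.7}
$$
This integral converges, so the regulator can be removed.

Write $h_{ij}=h\,\varepsilon_0^i\varepsilon_0^j$ and $u=q_1-q_2$. For equal helicities,
$$
|\varepsilon_0\cdot\varepsilon_1|=\frac{1-\hat{\mathbf p}\cdot\hat{\mathbf q}_1}{2}=\frac{E(p+u)}{4pq_1},\qquad 
|\varepsilon_0\cdot\varepsilon_2|=\frac{E(p-u)}{4pq_2}.
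$$
The measure is
$$
\int_{q_1}=\frac1{8\pi^2p}\int_{2p}^\infty dE\int_{-p}^{p}du\;q_1q_2 .\tag{2.8}
$$
The integral then factorizes:
$$
W^{(2)}_{\rm eq}=-r^2z_{s_0}^2\int_p\frac{p\,|h|^2}{128\pi^2}\int_{2p}^\infty\frac{dE}{E^4}\int_{-p}^p du\,(p^2-u^2)^2
=-r^2z_{s_0}^2\int_p\frac{p^3|h|^2}{2880\pi^2}.\tag{2.9}
$$
We compare with (2.3) and average over $s_0$. The contribution to $c_T$ is $Hr^2\,{\rm Re}\,z^2$, where
$$
H=\frac{1024}{2880\pi^2}=\frac{16}{45\pi^2}.\tag{2.10}
$$

**The sum.** Let $S_\phi$ and $S_\psi$ denote the sum of (i) and (iii) in the two pure theories at $k=0$. The total photon contribution is
$$
\delta c_T=a\Big(\frac{N_\phi}NS_\phi+\frac{N_\psi}NS_\psi+X\Big)+Hr^2\,{\rm Re}\,z^2 .
$$
Setting $k=0$ and $r=\pm1$ gives $S_\psi+X+H=t_\psi$ and $S_\phi+X+H=t_\phi$. Eliminating $S_\phi$ and $S_\psi$, we obtain
$$
\delta c_T=\frac1{1+\lambda^2}\Big(\frac{N_\phi t_\phi+N_\psi t_\psi}{N}-H\Big)+Hr^2\frac{1-\lambda^2}{(1+\lambda^2)^2}.\tag{2.11}
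$$
The poles in $\Delta$ thus cancel at every $k$. For $r^2=1$, adding $t_\sigma$ gives (1.2).

Since $t_A>2H$, the photon contribution is positive and decreases monotonically with $|k|$. For $1\ll N\ll|k|$ it becomes
$$
\delta c_T\simeq\frac{N^2}{k^2}\Big(\frac{43}{60}-\frac{\pi^2}{16}\Big)\ \ \text{(fermions)},\qquad 
\delta c_T\simeq\frac{N^2}{k^2}\Big(\frac{53}{60}-\frac{\pi^2}{16}\Big)\ \ \text{(scalars)}.\tag{2.12}
$$

### 2.4 Calculation of $C_J$

Write the response kernel for a background flavor field of positive helicity as $\Pi_+=\frac p{16}(1+\delta/N)$. The negative-helicity kernel is its complex conjugate, and $c_J=1+{\rm Re}\,\delta/N$.

The generator is traceless, so both sources must attach to the same matter loop. At order $1/N$ each diagram then has a single photon or $\sigma$ line, and
$$
\delta=j_\sigma+a\,j_A-i\lambda a\,w .\tag{2.13}
$$
The real part gives (1.3).

The constant $w$ is the two-loop coefficient of the parity-odd propagator. This term has been studied before [7,11]. Appendix B computes it in our conventions:
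$$
w_\psi=-4-\frac{16}{\pi^2},\qquad w_\phi=-4+\frac{16}{\pi^2}.\tag{2.14}
$$
Equivalently,
$$
\delta=j_\sigma+\frac{j_A+w}2\,z+\frac{j_A-w}2\,\bar z,\qquad 
\frac{j_\psi-w_\psi}2=\frac{j_\phi-w_\phi}2=\frac{256}{9\pi^2}.\tag{2.15}
$$
The coefficient of $\bar z$, which comes from a photon of helicity opposite to the source, turns out to be the same for both kinds of matter.

### 2.5 $C_J^{\rm top}$ for the topological current

For helicity $s$, the correlator of $J_{\rm top}$ is $-(p/2\pi)^2$ times the full photon propagator. Therefore
$$
c_J^{\rm top}=\frac{64}{\pi^2N}\,{\rm Re}\,\frac1{1+i\lambda+\hat\delta/N},\tag{2.16}
$$
where $p\,\hat\delta/16$ is the positive-helicity photon self-energy of order $N^0$.

The imaginary part of $\hat\delta$ matters here, so $k$ must be defined without an $O(1)$ ambiguity. Our regulator leaves the matter loops gauge invariant. If the matter is given a mass, the Coleman–Hill argument [12] then excludes any correction to the infrared level beyond one loop. Thus $k$ is the quantized level of (1.1).

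The self-energy consists of the diagrams in $\delta$ and an Aslamazov–Larkin diagram with one photon and one $\sigma$. The latter requires a $\sigma AA$ vertex, which is present in GNY$_+$ and in critical scalar QED$_3$. In GNY$_-$ this vertex cancels between the two halves of the fermions.

There is one conserved $\langle JJ\mathcal O\rangle$ structure of each parity [13]. They are generated by the bulk couplings $\sigma F^2$ and $\sigma F\tilde F$, which involve only equal photon helicities. The bulk scalar profile is $ye^{-\rho y}$ for $\mathcal O=\bar\psi\psi$, and $ye^{-\rho y}/\rho$ for $\mathcal O=|\phi|^2$.

Take incoming and outgoing photon momenta $\mathbf p$ and $\mathbf q$, with $\rho=|\mathbf p-\mathbf q|$ and $E=p+q+\rho$. The vertices per flavor are
$$
Y_\phi=-\frac{pq}{\rho E^2}\,\varepsilon_s^*(\mathbf q)\cdot\varepsilon_s(\mathbf p),\qquad 
Y_\psi=\pm is\,\frac{pq}{E^2}\,\varepsilon_s^*(\mathbf q)\cdot\varepsilon_s(\mathbf p).\tag{2.17}
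$$
The normalizations follow from the limit $\rho\to0$. For scalars, the seagull bubble gives $-1/(4\rho)$. For fermions, a constant $\sigma=m$ gives the parity-odd kernel $\pm is\frac m{2\pi}\arctan\frac p{2|m|}$, which tends to $\pm ism/4$. The sign depends on the gamma-matrix convention and drops out.

We have $|\varepsilon_s^*(\mathbf q)\cdot\varepsilon_s(\mathbf p)|=E(p+q-\rho)/(4pq)$. In both theories, two vertices and one $\sigma$ propagator therefore give the same factor, $-N(p+q-\rho)^2/(2\rho E^2)$. Using (2.8), the self-energy is
$$
8z\int_q\frac{(p+q-\rho)^2}{q\rho E^2}=\frac{z}{\pi^2p}\int_{2p}^\infty\frac{dE}{E^2}\int_{-p}^pdu\,(p+u)^2=\frac{4pz}{3\pi^2}.\tag{2.18}
$$
At $k=0$ this matches the scalar diagrams of [1,5].

Hence $\hat\delta=\delta+\frac{64}{3\pi^2}z$ in GNY$_+$ and critical scalar QED$_3$, and $\hat\delta=\delta$ in the other three theories. In all cases
$$
\hat\delta=j_\sigma+Uz+\frac{256}{9\pi^2}\bar z,
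$$
with $U$ as tabulated. Expanding (2.16) gives ${\rm Re}\,(z-z^2\hat\delta/N)$, and this yields (1.4).

## 3 General gauge groups and matter

Let $G$ be a fixed compact group with generators $T^I$. The scalars and fermions transform in representations $R_\phi$ and $R_\psi$, in which each irreducible summand has multiplicity of order $N$. Define the real symmetric matrices
$$
n_\phi^{IJ}={\rm tr}_{R_\phi}T^IT^J,\qquad n_\psi^{IJ}={\rm tr}_{R_\psi}T^IT^J,\qquad n=n_\phi+n_\psi,
$$
and assume that $n$ is positive definite. Let the quadratic Chern–Simons term be $\frac i{4\pi}k^{IJ}A^IdA^J$, and set $\mathsf z=(n+8ik/\pi)^{-1}$.

At order $N^0$ only the quadratic gauge-field action enters (2.6), so gluon self-interactions play no role. The propagators are $16\,\mathsf z/q$ and $16\,\bar{\mathsf z}/q$, and the vertex is $nV_M+(n_\psi-n_\phi)V_W$. The identity (2.2) becomes
$$
\mathsf z\,n\,\bar{\mathsf z}=\bar{\mathsf z}\,n\,\mathsf z={\rm Re}\,\mathsf z ,
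$$
which follows from $\mathsf z^{-1}+\bar{\mathsf z}^{-1}=2n$.

Each step of Section 2.3 now carries over. Contributions (i) and (iii) acquire the factors ${\rm Re\,tr}(\mathsf zn_\phi)$ and ${\rm Re\,tr}(\mathsf zn_\psi)$. Contribution (ii) acquires ${\rm tr}(\mathsf zn\bar{\mathsf z}n)={\rm Re\,tr}(\mathsf zn)$. In (iv), $r^2z^2$ becomes a matrix trace. The result is
$$
c_T=\dim R_\phi+\dim R_\psi+{\rm Re\,tr}\big[\mathsf z\,(t_\phi n_\phi+t_\psi n_\psi-Hn)\big]+H\,{\rm Re\,tr}\big[\big(\mathsf z\,(n_\psi-n_\phi)\big)^2\big]+O(1/N).\tag{3.1}
$$
An auxiliary field as in (1.1) adds the corresponding $t_\sigma$.

For example, $SU(N_c)_k$ with $N_f$ fundamental fermions has
$$
c_T=N_cN_f+(N_c^2-1)\Big[\frac{t_\psi}{1+\lambda^2}-\frac{32\lambda^2}{45\pi^2(1+\lambda^2)^2}\Big]+O(1/N_f),\qquad\lambda=\frac{8k}{\pi N_f}.
$$
This reduces to the QCD result of [3] at $k=0$.

When scalars and fermions are both present and $k\neq0$, marginal parity-odd boson–fermion quartic couplings can be generated. Equation (3.1) does not include their effect. For one type of matter at any level, or for mixed matter at $k=0$, this qualification does not arise.

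## 4 Checks and comparison with dualities

### 4.1 Supersymmetric localization

The coefficient $H$ also appears in (2.11) at $k=0$ and $r=0$, so it can be tested in a supersymmetric theory. Consider two $\mathcal N=2$ theories with $M$ chiral multiplets:

- **Theory I** is SQED with $k=0$ and equal numbers of charges $+1$ and $-1$.
- **Theory II** is the Wess–Zumino model with superpotential $\Phi\sum_iZ_i^2$.

In components, theory I has a photon, one real auxiliary scalar coupled to a fermion bilinear, one coupled to a boson bilinear, and two Majorana auxiliary fermions. Theory II has no photon, two real auxiliary scalars of each type, and two Majorana auxiliary fermions.

Each auxiliary field couples to the real matter fields through a multiple of an orthogonal matrix, and this matrix drops out of the normalized diagrams. The quartic couplings give only scaleless tadpoles. The auxiliary fermions therefore cancel in the difference of the two theories. With $N=2M$ and $r=0$, our results predict
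$$
c_T^{\rm I}-c_T^{\rm II}=\frac{t_\phi+t_\psi}2-H-\Big(\frac4{9\pi^2}-\frac{20}{9\pi^2}\Big)=\frac{2416}{45\pi^2}-4-H .\tag{4.1}
$$

Now we compute the same quantity on the squashed sphere [14]. Put $Q=b+b^{-1}$ and $\theta=(b-b^{-1})/Q$. The $U(1)$ measure is $\frac Q2\,d\sigma$. A chiral multiplet of R-charge $R$ and charge $\pm1$ contributes $e^{\ell_b(y)}$, where $y=1-R\pm i\sigma$ and
$$
\ell_b(y)=\int_0^\infty\frac{dx}{2x}\Big[\frac{\sinh Qyx}{\sinh(bx)\sinh(x/b)}-\frac{Qy}x\Big]=\ell(y)+\theta^2m(y)+O(\theta^4).
$$
Rescaling $x\to2x/Q$ and expanding gives
$$
\ell'(y)=-\pi y\cot\pi y,\qquad m(y)=\frac\pi6\frac d{dy}\big[(y-y^3)\cot\pi y\big].
$$
The central charge $c_T$ is $-32/\pi^2$ times the coefficient of $\theta^2$ in $\log Z$ [15]. Near $y=\frac12+x$,
$$
-\frac{32}{\pi^2}m=2\Big[1+\frac43x+(\pi^2-12)x^2+\dots\Big],\qquad 
\ell'=\frac{\pi^2}2x+\pi^2x^2+\frac{\pi^4}{6}x^3+\dots\tag{4.2}
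$$

Extremizing the round-sphere free energy fixes the R-charges, as in [16]. In theory I, the saddle gives $\langle x^2\rangle=-2/(\pi^2M)$, and the condition $\langle\ell'\rangle=0$ gives $\langle x\rangle=4/(\pi^2M)$. The measure adds $\log\frac Q2\simeq\frac{\theta^2}2$ to $\log Z$. In theory II, $\Phi$ has $y=-2x$, and extremization gives $x=-4/(\pi^2M)$. Since $m(0)=0$, $\Phi$ does not contribute to $c_T$ at this order. Thus
$$
c_T^{\rm I}=2M+\frac{128}{3\pi^2}-4,\qquad c_T^{\rm II}=2M-\frac{32}{3\pi^2}.\tag{4.3}
$$
Their difference is $\frac{2400}{45\pi^2}-4$. Comparing with (4.1) gives $H=\frac{16}{45\pi^2}$, in exact agreement with (2.10).

The same argument tests $j_\phi$, on which [1] and [5] disagree. The flavor central charge is proportional to $\langle\ell''\rangle\propto1+4\langle x\rangle+\pi^2\langle x^2\rangle$ [15], so localization gives
$$
M(c_J^{\rm I}-c_J^{\rm II})=\frac{32}{\pi^2}-2 .
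$$
In components this difference is $\frac14(j_\phi+j_\psi)+\frac{32}{9\pi^2}$. The two agree precisely when $j_\phi=\frac{656}{9\pi^2}-4$, which confirms the value of [1].

### 4.2 The one-flavor theories

Several theories with $N=1$ have dual descriptions [17]. Our expansion is not controlled there, but the comparison indicates the size of higher orders.

| Theory | $c_T$ from (1.2) | Dual description |
|---|---|---|
| $U(1)_1$, critical scalar | $1.01$ | free Dirac fermion, $c_T=1$ |
| $U(1)_{1/2}$, fermion | $1.26$ | $O(2)$ model, $c_T\approx0.944$ [18] |
| $U(1)_2$, critical scalar | $0.84$ | the theory in the next row |
| $U(1)_{-3/2}$, fermion | $1.04$ | the theory in the previous row |

For the first theory, (1.4) gives $c_J^{\rm top}\approx1.06$, while the exact value is $1$. For the second, the truncated series for $c_J^{\rm top}$ is negative. The close agreement in the first row should therefore not be taken as typical.

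## 5 Discussion

We have determined the first corrections to $C_T$, $C_J$ and $C_J^{\rm top}$ for every value of $k/N$, and extended $C_T$ to arbitrary gauge groups with many flavors. The results connect the zero-level data of [1,3] to the weakly coupled regime at large level. In that regime, (2.12) predicts the $N^2/k^2$ term of an expansion at fixed flavor number such as the one in [8]. We have not carried out that comparison.

The method uses two properties of the theory. The photon propagator satisfies $z\bar z={\rm Re}\,z$, and the part of $\langle TJJ\rangle$ fixed by the Ward identity couples only opposite helicities. Neither property is special to two-point functions. A natural next step is to extend the collider parameters of [6] to nonzero level in the same way. It would also be useful to include the marginal boson–fermion couplings omitted in Section 3, which would cover $\mathcal N=1$ Chern–Simons theories, where localization is not available.

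## A The coefficient of $V_W$

We fix the coefficient from the limit $p\ll q\equiv q_1\simeq q_2$. The leading term of $K_1$ that is nonanalytic in $\mathbf p$ comes from the stress tensor in the $J\times J$ operator product. By (2.3), one flavor has $\langle T_{ij}\rangle_h=p^3h_{ij}/256$. Scalar and vector bilinears have no expectation value for transverse traceless $h$.

We integrate out the hard matter line in the forward Compton diagrams, and let $\mathbf l$ be the soft momentum. For a scalar, the two orderings of the photons give
$$
-\frac8{q^2}(\mathbf l\cdot\varepsilon_1)(\mathbf l\cdot\varepsilon_2)\,\phi^*\phi\;\to\;-\frac4{q^2}\,\varepsilon_1^i\varepsilon_2^j\,T_{ij}.\tag{A.1}
$$
For a fermion, put $\mathbf v=\mathbf l-2(\mathbf l\cdot\hat{\mathbf q})\hat{\mathbf q}$. The term linear in $\mathbf l$ is, on shell,
$$
-\frac i{q^2}\bar\psi\big[(\gamma\cdot\varepsilon_2)(\gamma\cdot \mathbf v)(\gamma\cdot\varepsilon_1)+(1\leftrightarrow2)\big]\psi\;\to\;-\frac4{q^2}\big[\varepsilon_1^i\varepsilon_2^j+(\varepsilon_1\cdot\varepsilon_2)\hat q^i\hat q^j\big]T_{ij}.\tag{A.2}
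$$

For opposite helicities, $\varepsilon_1\cdot\varepsilon_2=0$, and both expressions give $-p^3h\varepsilon_1\varepsilon_2/(64q^2)$. This equals the $p^3$ term of $V_M$, as it must.

For equal helicities we can take $\varepsilon_2=\varepsilon_1^*$, so that $\varepsilon_1\cdot\varepsilon_2=1$ and $h_{ij}\hat q^i\hat q^j=-2h\varepsilon_1\varepsilon_2$. The result is $\mp p^3h\varepsilon_1\varepsilon_2/(64q^2)$, with the upper sign for the scalar.

In the same limit, $V_W\to\delta_{s_0s_1}\,p^3h\varepsilon_1\varepsilon_2/(32q^2)$. Write $\delta_{s_0s_1}=\frac12(1+s_0s_1)$. The term with $s_0$ is analytic in $\mathbf p$, because $s_0\,p\,h$ is the curl of $h$. The nonanalytic part of $V_W$ is thus $p^3h\varepsilon_1\varepsilon_2/(64q^2)$. The coefficient of $V_W$ is $-1$ for scalars and $+1$ for fermions, in agreement with [9].

## B The parity-odd current correlator

The odd part of the propagator is $g\,\epsilon_{\mu\rho\nu}q_\rho/q^2$, with $g=16\lambda a/N$. We integrate over the matter loop first and define $\mathcal F$ by
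$$
\Pi_s^{\rm odd}=-isg\int_q\frac{\mathcal F}q,\qquad\text{so that}\qquad w=\frac{256}p\int_q\frac{\mathcal F}q .\tag{B.1}
$$
Let $c=\hat{\mathbf p}\cdot\hat{\mathbf q}$, $\rho=|\mathbf p-\mathbf q|$ and $E=p+q+\rho$. A bar denotes $c\to-c$. With $\mathbf l'=\mathbf l+\mathbf q$, the denominators are
$$
d_1=\mathbf l^2,\quad d_2=(\mathbf l+\mathbf p)^2,\quad d_3=(\mathbf l'+\mathbf p)^2,\quad d_4=\mathbf l'^2 .
$$
The bubble is $\int_l1/(d_1d_2)=1/(8p)$. The scalar triangle and its tensor reductions are
$$
\int_l\frac1{d_1d_2d_4}=\tau=\frac1{8pq\rho},\qquad 
\int_l\frac{\mathbf l}{d_1d_2d_4}=-\tau\,\frac{q\,\mathbf p+p\,\mathbf q}E,\qquad 
\int_l\frac{l_n^2}{d_1d_2d_4}=\frac1{16E},
$$
where $l_n$ is the component normal to $\mathbf p$ and $\mathbf q$. Boxes reduce to triangles through $d_1+d_3-d_2-d_4=2pqc$. In particular, the scalar box is $\mathcal B=(\tau-\bar\tau)/(pqc)$.

The external polarizations are $B_1=\varepsilon_s(\mathbf p)$ and $B_2=B_1^*$. Averaging over rotations about $\mathbf p$, the parity-odd terms follow from the replacement $B_{1i}B_{2j}\to-\frac{is}2\epsilon_{ijm}\hat p_m$.

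**Scalars.** We expand ${\rm Tr}\log(\mathbf l^2-2\,\mathbf l\cdot\mathcal A+\mathcal A^2)$ to fourth order in $\mathcal A=A+B$. Self-energy insertions vanish for the odd propagator.

The terms containing a seagull equal the vertex $Y_\phi$ evaluated at $\sigma=\mathcal A^2$, plus $\frac12{\rm Tr}(G\mathcal A^2G\mathcal A^2)$ with $G=1/\mathbf l^2$. The first contributes $-pq(1+c)^2/(\rho E^2)$ to $\mathcal F$, after setting $\sigma=2A\cdot B$ at either external leg. The second contributes $c/(2\rho)$.

The remaining crossed diagram is
$$
-16g\int_q\int_l\frac{(\mathbf l\cdot B_1)(\mathbf l'\cdot B_2)\;\mathbf l\cdot(\mathbf p\times\mathbf q)}{q^2\,d_1d_2d_3d_4}.
$$
It contributes $8pq(1-c^2)\int_ll_n^2/(d_1d_2d_3d_4)$ to $\mathcal F$. Altogether,
$$
\mathcal F_\phi=-\frac{pq(1+c)^2}{\rho E^2}+\frac c{2\rho}+\frac{1-c^2}{2c}\Big(\frac1E-\frac1{\bar E}\Big).\tag{B.2}
$$

**Fermions.** The quartic term is $\frac14{\rm Tr}(S\,\gamma\cdot\mathcal A)^4$, with $S=\gamma\cdot\mathbf l/\mathbf l^2$. We use
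$$
\epsilon_{\mu\rho\nu}q_\rho\,\gamma_\nu(m_0+\gamma\cdot\mathbf m)\gamma_\mu=2i(m_0\,\gamma\cdot\mathbf q-\mathbf q\cdot\mathbf m).
$$
The two self-energy diagrams give
$$
\frac8{pq}\int_l\frac{\mathbf p\cdot(\mathbf l+\mathbf p)\;\mathbf q\cdot\mathbf l'}{d_1d_2d_4}=\frac1{4p}+\frac1{4q}+2\tau\big[pq(1+c)-p^2-q^2\big].\tag{B.3}
$$
With $\perp$ denoting components normal to $\mathbf p$, the crossed diagram gives
$$
-\frac{2p}q\int_l\frac{-2q^2\,\mathbf l_\perp\!\cdot\mathbf l'_\perp-\mathbf l\cdot(\mathbf l+\mathbf p)\;\mathbf q_\perp\!\cdot\mathbf l'_\perp+\mathbf l'\cdot(\mathbf l'+\mathbf p)\;\mathbf q_\perp\!\cdot\mathbf l_\perp}{d_1d_2d_3d_4}.\tag{B.4}
$$
Expressing the scalar products through the $d_i$, we find
$$
\int_l\frac{\mathbf l_\perp\cdot\mathbf l'_\perp}{d_1d_2d_3d_4}=\frac{\tau+\bar\tau}2-\frac{2q^2+p^2}4\,\mathcal B-\frac1{32p^2}\Big(\frac2q-\frac1\rho-\frac1{\bar\rho}\Big).
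$$
The last two terms in the numerator of (B.4) integrate to $q_\perp^2\big[\frac12p^2\mathcal B-p\,\tau/E-p\,\bar\tau/\bar E\big]$. Thus (B.4) equals
$$
-2pq(p^2+q^2)\mathcal B-\frac1{4p}-\frac1{4q}+\Big\{\tau\big[p^2+q^2+pq(3-c)\big]+(c\to-c)\Big\}.
$$
Adding (B.3), symmetrized in $c$, gives
$$
\mathcal F_\psi=\frac12\Big(\frac1\rho+\frac1{\bar\rho}\Big)-\frac{p^2+q^2}{4pqc}\Big(\frac1\rho-\frac1{\bar\rho}\Big).\tag{B.5}
$$

**The photon integral.** Both functions are symmetric in $p,q$ and homogeneous of degree $-1$. Let $F(x)=\int_{-1}^1dc\,\mathcal F$ at $p=1$ and $q=x<1$. Mapping the region $q>1$ by $q\to1/q$ gives
$$
w=\frac{64}{\pi^2}\int_0^1dx\,(x+x^{-2})F(x).\tag{B.6}
$$
For the angular integrals we use $|dc|=\rho\,d\rho/x$ and $1/E=(1+x-\rho)/[2x(1+c)]$. With $f=\sqrt{1+x^2}\,{\rm arcsinh}\,x$, the two principal values needed are
$$
{\rm P}\!\int\frac{\rho\,dc}c=2f-4x,\qquad {\rm P}\!\int\frac{dc}{c\rho}=\frac{2f}{1+x^2}.
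$$
The three terms of (B.2) give $-2x/3$, $x/3$ and $1+x/3-f/x$. Together with (B.5), this yields
$$
F_\phi=1-\frac fx,\qquad F_\psi=F_\phi+1 .
$$
Neither function has a term linear in $x$ at small $x$, so there is no logarithmic divergence.

Put $x=\sinh\eta$ and $L={\rm arcsinh}\,1$, and use $\int_0^L\eta\,d\eta/\sinh\eta=\frac{\pi^2}8-\frac{L^2}2$. Then
$$
\int_0^1xF_\phi\,dx=\frac34-\frac{L^2}4-\frac L{\sqrt2},\qquad 
\int_0^1\frac{F_\phi}{x^2}\,dx=-\frac12+\frac{L^2}4+\frac L{\sqrt2}-\frac{\pi^2}{16}.
$$
Their sum is $\frac14-\frac{\pi^2}{16}$, so $w_\phi=\frac{16}{\pi^2}-4$.

The extra constant in $F_\psi$ produces a linear divergence, which is the fermion mass renormalization. The analytic regulator assigns it the value $\int_0^1(x+x^{-2})\,dx=-\frac12$. Hence $w_\psi=w_\phi-\frac{32}{\pi^2}$, which completes (2.14).

At large $k$, the fermionic result corresponds to an induced flavor Chern–Simons level $(\pi^2+4)/(16k)$. Up to the sign convention, this agrees with eq. (31) of [7].
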